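# Largest Mutual Entropy of Cooper Pair Boxes and Qudits under Phase Decoherence

Claude

*Autonomous unpublished manuscript*

We determine exactly how much total correlation can survive phase decoherence in $N$ systems of dimension $d$, over all Hamiltonians and all separable initial states. The maximum is about $1.098$ bits for two qubits, exactly $2$ bits for two qutrits, and $2\ln d-\ln(2e\ln d)+o(1)$ nats for two large systems. Two capacitively coupled Cooper pair boxes attain the two-qubit value, and we find the optimum for every degree of mixing of their initial state. Contrary to an earlier report, their mutual entropy cannot die in a finite time, and we list all the parameters for which it vanishes asymptotically. The maximum at finite times is found up to an additive constant, uniformly in time and dimension. It shows that nearly maximal correlation takes a time $2\gamma\ln\ln d$ to build up, where $\gamma$ is the decoherence parameter, however strong the interaction is.

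## 1 Introduction

The Cooper pair box was among the first solid-state qubits to be controlled coherently [1], and two boxes joined by a capacitor form a simple interacting quantum circuit [2]. Their loss of coherence is often described by dephasing in the energy basis [3], which also models evolution timed by an imperfect clock [4]. Abdel-Aty studied the entanglement of the circuit in this setting [5]. Abdel-Hafez and Zakaria [6] studied its quantum mutual entropy, or mutual information, for a mixed initial state. From numerical examples they concluded that equal Josephson energies favour correlation, and that strong decoherence removes the correlation in a finite time.

Examples do not tell how much correlation is possible. For unitary evolution the corresponding optimization is well studied [7–9]. For energy-dephased states, the closest work we know is that of Goold et al. [10] and Pietracaprina et al. [11]. They use the total correlation reached from a product state to diagnose ergodicity breaking, and they bound it under an ergodicity assumption. Speed limits for correlations are also known [12], in terms of the size of the generator. We know of no earlier determination of the maximum over all Hamiltonians.

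Here we find that maximum for any number of parties of any common dimension. The upper bound combines three known tools: the identity between the purity of a dephased state and its overlap with the initial state, familiar from equilibration theory [13]; the reduction inequality [14]; and the least entropy at given purity [15, 16]. We show that all three can be saturated at once. The construction uses GHZ states, which play a similar role in the unitary problem [8].

Section 2 gives the model and its solution. Section 3 derives the maximum, applies it to the two boxes, and then treats finite times. Section 4 concludes.

## 2 The model

We use the four-level description of the circuit [2, 5, 6], with charge states $|e\rangle,|g\rangle$, Pauli operators $X_i,Y_i,Z_i$ and $\hbar=1$. Up to a constant,

$$H=JZ_1Z_2+\varepsilon_1Z_1+\varepsilon_2Z_2-aX_1-bX_2. \tag{1}$$

Here $J=E_m/4$ is set by the coupling energy, and $a=E_{J_1}/2$, $b=E_{J_2}/2$ by the Josephson energies. We assume $J,a,b>0$. The gate charges control

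$$\varepsilon_{1,2}=-E_{c_{1,2}}\left(n_{g_{1,2}}-\tfrac12\right)-\tfrac12E_m\left(n_{g_{2,1}}-\tfrac12\right).$$

The point $\varepsilon_1=\varepsilon_2=0$ is called co-degeneracy. The initial state of [6] is

$$\rho_\xi=\cos^2\tfrac\xi2\,|ee\rangle\langle ee|+\sin^2\tfrac\xi2\,|gg\rangle\langle gg|=\tfrac14\left[1+Z_1Z_2+c(Z_1+Z_2)\right],\qquad c=\cos\xi. \tag{2}$$

More generally, we allow $N\ge2$ systems of dimension $d\ge2$, any Hamiltonian $H$, and any separable initial state $\rho_0$. The dynamics is always

$$\dot\rho=-i[H,\rho]-\tfrac\gamma2[H,[H,\rho]],\qquad\gamma>0. \tag{3}$$

Let $Q_k$ project onto the distinct energies $E_k$, and put $\omega_{kl}=E_k-E_l$. Then

$$\rho(t)=\sum_{k,l}e^{-i\omega_{kl}t-\gamma t\omega_{kl}^2/2}\,Q_k\rho_0Q_l=\mathbb E\left[e^{-iHt'}\rho_0e^{iHt'}\right],\qquad t'=t+\sqrt{\gamma t}\,\zeta, \tag{4}$$

where $\zeta$ is a standard normal variable. The stationary state $\rho_\infty=\sum_kQ_k\rho_0Q_k$ is also the infinite-time average of the unitary evolution. It satisfies

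$$\operatorname{Tr}\rho_\infty^2=\operatorname{Tr}\rho_0\rho_\infty. \tag{5}$$

## 3 Information entropy

Let $S$ be the von Neumann entropy in nats, and let $\rho_i$ be the marginals of $\rho$. The total correlation is

$$T(\rho)=\sum_{i=1}^NS(\rho_i)-S(\rho).$$

For $N=2$ it is the mutual entropy $I$. With $h$ the binary entropy, put

$$s(x)=h\!\left(\tfrac{1+x}2\right),\qquad f_d(x)=h(x)+(1-x)\ln(d-1).$$

Thus $s(x)$ is the entropy of a qubit with Bloch length $|x|$. The function $q(x)=\ln2-s(x)=x^2/2+x^4/12+\cdots$ is a power series in $x^2$ with positive coefficients.

A $d$-level state with largest eigenvalue $x$ has entropy at most $f_d(x)$, and $f_d$ decreases on $[1/d,1]$. Directly from the definition,

$$x\ln d-h(x)\le\ln d-f_d(x)\le x\ln d+\ln\tfrac d{d-1}\qquad(0\le x\le1). \tag{6}$$

Let $m(P)$ be the least Shannon entropy of a distribution with $\sum_jp_j^2=P$. It obeys $m(P)\ge-\ln P$. Harremoës and Topsøe [15] (see also [16, Theorem 1]) proved that for $\frac1{k+1}\le P\le\frac1k$ the minimum is attained by

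$$p=\frac1{k+1}\big(\underbrace{1+\delta,\dots,1+\delta}_{k},\,1-k\delta\big),\qquad P=\frac{1+k\delta^2}{k+1},\qquad0\le\delta\le\frac1k. \tag{7}$$

### The largest stationary correlation

Our first lemma says that overlap with a separable state forces some purity on every marginal. The second provides states for which this constraint is tight.

**Lemma 1.** *If $\rho_0$ is separable and $\rho$ is any state, then for each $i$*

$$\operatorname{Tr}\rho_0\rho\le\operatorname{Tr}\rho_{0,i}\rho_i\le\lambda_{\max}(\rho_i).$$

*Proof.* Write $\rho_0=\sum_jp_j\alpha_j\otimes\beta_j$ across the cut between party $i$ and the rest. Since $\beta_j\le1$, we have the reduction inequality $\rho_0\le\rho_{0,i}\otimes1$. Take the trace against $\rho$. ∎

**Lemma 2.** *Let a unit vector $v\in\mathbb C^d$ evolve by (3), with a Hamiltonian $H_0$, into the state $\sigma$ at a time $t\le\infty$. Put $F=\langle v|\sigma|v\rangle$. Then there is an $N$-party Hamiltonian for which the initial state $|0\cdots0\rangle$ gives*

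$$T(\rho(t))=Nf_d(F)-S(\sigma).$$

*Proof.* Choose an orthonormal basis $u_1,\dots,u_{d-1}$ of $v^\perp$ that diagonalizes the compression of $\sigma$ to $v^\perp$. Define an isometry $V$ by

$$Vv=|0\cdots0\rangle,\qquad Vu_j=|G_j\rangle=\frac1{\sqrt{d-1}}\sum_{k=1}^{d-1}e^{2\pi ijk/(d-1)}|k\cdots k\rangle .$$

With $H=VH_0V^\dagger$ we get $\rho(t)=V\sigma V^\dagger$, whose entropy is $S(\sigma)$.

Each marginal of $|G_j\rangle\langle G_j|$ is uniform on the levels $1,\dots,d-1$. Each marginal of $|0\cdots0\rangle\langle G_j|$ vanishes, because $N\ge2$. By the choice of basis there are no terms $|G_j\rangle\langle G_l|$ with $j\ne l$. Every marginal therefore has spectrum $(F,\frac{1-F}{d-1},\dots,\frac{1-F}{d-1})$. ∎

**Theorem 1.** *The maximum of $T(\rho_\infty)$ over all Hamiltonians and all separable initial states is*

$$C(N,d)=\max_{1/d\le P\le1}\left[Nf_d(P)-m(P)\right]. \tag{8}$$

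*It is attained from a pure product state.*

*Proof.* Let $P=\operatorname{Tr}\rho_\infty^2$, so that $S(\rho_\infty)\ge m(P)$. By (5) and Lemma 1, every marginal of $\rho_\infty$ has an eigenvalue at least $P$. If $P\ge1/d$, this gives $T\le Nf_d(P)-m(P)$. If $P<1/d$, then $S(\rho_\infty)\ge\ln d$. In that case $T\le(N-1)\ln d$, which is the value of the bracket in (8) at $P=1/d$.

Conversely, fix $P\ge1/d$. The distribution (7) has at most $d$ nonzero entries. Take $H_0$ diagonal and nondegenerate, and $v=\sum_j\sqrt{p_j}\,|j\rangle$. At $t=\infty$ we have $\sigma=\operatorname{diag}(p)$, $S(\sigma)=m(P)$ and $F=\sum_jp_j^2=P$. Lemma 2 gives equality. ∎

For qubits, put $P=(1+z^2)/2$. Then (8) reads

$$C(N,2)=\max_{0\le z\le1}\left[Ns(z^2)-s(z)\right]=(N-1)\ln2+\frac1{8N}+O(N^{-2}).$$

To obtain the expansion, note that $x^2/2\le q(x)\le x^2\ln2$. Hence $q(z)-Nq(z^2)$ is positive only for $z^2=O(1/N)$, and there it equals $z^2/2-Nz^4/2+O(N^{-2})$.

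For two parties the maximization can be carried further.

**Theorem 2.** *We have $C(2,2)=2s(z_*^2)-s(z_*)$, where $z_*$ is the unique root in $(0,1)$ of $\operatorname{artanh}z=4z\operatorname{artanh}z^2$. For $d\ge3$,*

$$C(2,d)=\max_{K\in\{2,\dots,d\}}\left[\ln K+2\left(1-\frac1K\right)\ln\frac{d-1}{K-1}\right]. \tag{9}$$

*As $d\to\infty$, $C(2,d)=2\ln d-\ln(2e\ln d)+o(1)$.*

These expressions give $z_*\approx0.520$ and $C(2,2)\approx1.098$ bits. For qutrits, $C(2,3)$ is exactly $2$ bits.

*Proof.* The bracket in (8) is $R(P)+2(1-P)\ln(d-1)$, where $R=2h-m$. Differentiating along (7) gives

$$R'(P)=2\ln\frac{1-P}P+A_k(\delta),\qquad A_k(\delta)=\frac1{2\delta}\ln\frac{1+\delta}{1-k\delta}=\sum_{n\ge0}\frac{k^{n+1}+(-1)^n}{2(n+1)}\,\delta^n .$$

All coefficients of the series are nonnegative.

*The interval $k=1$.* Here $R'=\delta^{-1}\operatorname{artanh}\delta-4\operatorname{artanh}\delta^2$. Its derivative with respect to $u=\delta^2$ is at most $\frac1{2(1-u)}-\frac4{1-u^2}<0$. So $R'$ decreases strictly, from $1$ to $-\infty$. This proves the statement for $d=2$. For $d\ge3$ we have $2\ln(d-1)>1$, so the bracket decreases on $[\frac12,1]$.

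We next show that $R$ lies below its chord on each interval with $k\ge2$.

*The intervals $k\ge3$.* Keep three terms of $A_k'$ and apply the arithmetic–geometric mean inequality:

$$\frac{A_k'}\delta\ge\frac{k^3+1}3+\frac{k^2-1}{4\delta}+\frac{3(k^4-1)\delta}8\ge\frac{k^3+1}3+\frac{k(k^2-1)}2\ge4(k+1).$$

Also $P(1-P)\ge k/(k+1)^2$. Hence

$$R''=-\frac2{P(1-P)}+\frac{k+1}{2k}\,\frac{A_k'}\delta\ge0,$$

and $R$ is convex.

*The interval $k=2$.* The chord has slope $14\ln2-6\ln3>3$. Write $R'=B+A_2$, where

$$B(\delta)=2\ln\frac{2(1-\delta^2)}{1+2\delta^2},\qquad B'(\delta)=-\frac{12\delta}{1+\delta^2-2\delta^4}.$$

The denominator is at most $9/8$, so $B\le2\ln2-\frac{16}3\delta^2$. The ratio $(A_2-\frac32-\frac34\delta)/\delta^2$ is increasing. It is below $4$ at $\delta=\frac25$, where $A_2=\frac54\ln7$. Thus for $\delta\le\frac25$,

$$R'\le2\ln2+\tfrac32+\tfrac34\delta-\tfrac43\delta^2\le2\ln2+\tfrac32+\tfrac{27}{256}<3.$$

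For $\frac25\le\delta<\frac12$ the denominator exceeds $12/11$, so $B'/\delta>-11$. On the same range,

$$\frac{A_2'}\delta\ge\frac3{4\delta}+3+\frac{45}8\delta+\frac{66}5\delta^2+\frac{105}4\delta^3+\frac{387}7\delta^4>11,$$

so $R'$ increases there. Therefore $R'$ crosses the slope of the chord only once, from below, and $R$ lies below the chord.

Adding a linear function preserves this property. For $d\ge3$ the maximum in (8) is therefore at some $P=1/K$ with $2\le K\le d$, which gives (9).

Finally, the deficit from $2\ln d$ at $P=1/K$ is $\ln K+2[\ln d-f_d(1/K)]$. By (6), the choice $K=\lceil2\ln d\rceil$ makes it at most $\ln(2e\ln d)+o(1)$. For every $K$ it is at least $\ln K+2(\ln d)/K-2h(1/K)$. This is at least $\ln(2e\ln d)-o(1)$ if $K\ge\sqrt{\ln d}$, and at least $2\sqrt{\ln d}-2\ln2$ otherwise. ∎

### The two Cooper pair boxes

We now include the mixing parameter $c=\cos\xi$. Define

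$$M(c)=\max_{0\le z\le1}\left[2s(cz^2)-s(cz)\right].$$

Then $M(0)=\ln2$ and $M(1)=C(2,2)$. Expanding in $z$ shows that $M(c)>\ln2$ whenever $c\neq0$.

**Theorem 3.** *Let $\rho_0$ be a separable two-qubit state whose marginals have Bloch length at most $|c|$. Then $I(\rho_\infty)\le M(c)$ for every Hamiltonian.*

*For the initial state (2), the supremum of $I(\rho_\infty)$ over the circuit parameters in (1) equals $M(c)$. If (2) is first rotated by a Hadamard gate on each box, then for $c\ne0$ the value $M(c)$ is attained at co-degeneracy.*

*Proof.* Let $P=\operatorname{Tr}\rho_\infty^2$. If $P\le\frac12$, then $I\le\ln2\le M(c)$. Otherwise write $P=(1+r^2)/2$ with $r>0$, so that $S(\rho_\infty)\ge m(P)=s(r)$.

Lemma 1 gives $P\le\operatorname{Tr}\rho_0^2\le(1+c^2)/2$, so $r=|c|z$ for some $z\in(0,1]$. Let $r_i$ be the Bloch length of the $i$th stationary marginal. By (5) and Lemma 1, $P\le(1+|c|r_i)/2$, that is, $r_i\ge|c|z^2$. Hence $I\le2s(cz^2)-s(cz)$.

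For attainment, regard $\operatorname{span}\{|ee\rangle,|gg\rangle\}$ as an effective qubit, in which (2) has Bloch vector $(0,0,c)$. Dephase it along a unit axis with third component $z$. The result has Bloch length $|cz|$, and both physical marginals have Bloch length $|c|z^2$. So

$$I=2s(cz^2)-s(cz). \tag{10}$$

In (1), take $b=a$ and $\varepsilon_1=\varepsilon_2=\lambda a^2/(2J)$, and let $a\to0$. Degenerate perturbation theory gives the effective Hamiltonian

$$J+\frac{a^2}J(1+\sigma_x+\lambda\sigma_z)+O(a^3)$$

on this subspace. Two eigenvectors of $H$ therefore converge to those of $\sigma_x+\lambda\sigma_z$, and the weight of $\rho_\xi$ on the other two tends to zero. So $I(\rho_\infty)$ tends to (10) with $z=\lambda/\sqrt{1+\lambda^2}$. This covers every $z\in[0,1)$.

The rotated state lies in $\operatorname{span}\{|{++}\rangle,|{--}\rangle\}$. At co-degeneracy this subspace is exactly invariant, and $H$ acts on it as $J\sigma_x-(a+b)\sigma_z$. Thus (10) holds with $z=(a+b)/\sqrt{J^2+(a+b)^2}$, which covers $(0,1)$. For $c\ne0$ the maximizing $z$ lies in this interval, since both endpoints give at most $\ln2$. ∎

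In particular, the circuit started in $|{++}\rangle$ at co-degeneracy, with $E_m\approx3.3\,(E_{J_1}+E_{J_2})$, retains as much correlation as any two-qubit Hamiltonian can retain from any separable state.

We turn to the question whether the correlation can disappear.

**Theorem 4.** *For the Hamiltonian (1) and the initial state (2), $I(\rho(t))$ has only finitely many zeros in any bounded time interval. Its limit $I(\rho_\infty)$ is zero if and only if*

$$c(\varepsilon_1+\varepsilon_2)=-J,\qquad\varepsilon_1\varepsilon_2=J^2,\qquad(\varepsilon_1-\varepsilon_2)^2(\varepsilon_1+\varepsilon_2)=a^2\varepsilon_2+b^2\varepsilon_1. \tag{11}$$

*These conditions force $0<|c|<\frac12$.*

*Proof.* Let $D$ be the diagonal part of $H$ in the charge basis.

*The spectrum of $H$ is simple.* A degenerate eigenvalue $E$ would have an eigenvector $\psi$ with $\psi_{ee}=0$. The equation at $ee$ gives $(\psi_{ge},\psi_{eg})=\lambda(b,-a)$. The equations at $ge$ and $eg$ give

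$$\lambda(D_{ge}-E)=\psi_{gg}=-\lambda(D_{eg}-E).$$

Since $\psi\ne0$, we have $\lambda\ne0$ and $E=(D_{ge}+D_{eg})/2=-J$. An eigenvector with $\psi_{eg}=0$ similarly gives $E=J$. This contradicts $J>0$.

*A product stationary state is maximally mixed.* Suppose $\ell_1\otimes1+1\otimes\ell_2$ commutes with $H$. The two-body part of the commutator forces $[\ell_i,Z]=0$. The one-body part then forces $[\ell_i,X]=0$. So both $\ell_i$ are scalar.

Now let $\rho_\infty=\sigma_1\otimes\sigma_2$, and recall that it commutes with $H$. If it has full rank, applying the last observation to $\ln\rho_\infty$ gives $\rho_\infty=\frac14$. If exactly one factor is pure, the support projector is a nonscalar one-body operator commuting with $H$, which is impossible. If both are pure, (5) gives $\rho_\xi=\rho_\infty$. This is also impossible, since $|ee\rangle$ and $|gg\rangle$ are not eigenvectors of $H$.

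*The conditions.* Because the spectrum is simple, a Vandermonde argument shows that $\rho_\infty=\frac14$ exactly when $\operatorname{Tr}(\rho_\xi-\frac14)H^n=0$ for $n=1,2,3$. The diagonal parts of these powers are

$$D,\qquad D^2+a^2+b^2,\qquad D^3+2(a^2+b^2)D+a^2X_1DX_1+b^2X_2DX_2 .$$

The case $n=1$ is the first condition in (11). The case $n=2$ reads $\varepsilon_1\varepsilon_2+Jc(\varepsilon_1+\varepsilon_2)=0$, which gives the second. Given these two, the case $n=3$ becomes

$$2J(\varepsilon_1-\varepsilon_2)^2-2J\,\frac{a^2\varepsilon_2+b^2\varepsilon_1}{\varepsilon_1+\varepsilon_2}=0,$$

which is the third. The third condition excludes $\varepsilon_1=\varepsilon_2$, so $|c|=\sqrt{\varepsilon_1\varepsilon_2}/|\varepsilon_1+\varepsilon_2|$ lies in $(0,\frac12)$.

*Finite times.* By (4), the matrix $\rho(t)-\rho_1(t)\otimes\rho_2(t)$ is an entire function of $t$. If its zeros accumulated, it would vanish identically. Then $\rho_\xi$ would be a product state, so $|c|=1$, and also $I(\rho_\infty)=0$. These two statements are incompatible with (11). ∎

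The exceptional set is not empty. It contains $J=2$, $\varepsilon_1=4$, $\varepsilon_2=1$, $a=b=3$, $c=-\frac25$.

At co-degeneracy more can be said. Put $\Omega_\pm=\sqrt{J^2+(a\pm b)^2}$, the two characteristic frequencies of the circuit [2, 5].

**Theorem 5.** *At co-degeneracy, with the initial state (2), $I(\rho(t))>0$ for all $t>0$. Independently of $\xi$ and $\gamma$,*

$$I(\rho_\infty)=s(x_+)+s(x_-)-\ln2-\tfrac12s\!\left(\tfrac J{\Omega_+}\right)-\tfrac12s\!\left(\tfrac J{\Omega_-}\right),\qquad x_\pm=\frac J2\left(\frac{a+b}{\Omega_+^2}\pm\frac{a-b}{\Omega_-^2}\right). \tag{12}$$

*For fixed $J$ and $a+b$, this is largest exactly at $a=b$. There it is at least half a bit.*

*Proof.* The operators $\boldsymbol\tau=(X_1,\,Y_1Z_2,\,Z_1Z_2)$ obey the Pauli algebra and commute with $\Pi=X_1X_2$. In terms of them, $H=J\tau_z-(a+b\Pi)\tau_x$.

Each sector $\Pi=\pm1$ has weight $\frac12$ and initial Bloch vector $(0,0,1)$. By (4), the sector Bloch vectors $\mathbf r_\pm=\langle\boldsymbol\tau(1\pm\Pi)\rangle$ satisfy

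$$1-|\mathbf r_\pm|^2=\left(1-\frac{J^2}{\Omega_\pm^2}\right)\left(1-e^{-4\gamma\Omega_\pm^2t}\right).$$

Since $\Omega_+>\Omega_-$, the two lengths differ for every $t>0$. On the other hand,

$$\tfrac14\left(|\mathbf r_+|^2-|\mathbf r_-|^2\right)=\langle X_1\rangle\langle X_2\rangle+\langle Y_1Z_2\rangle\langle Z_1Y_2\rangle-\langle Z_1Z_2\rangle\langle Y_1Y_2\rangle .$$

For a product state the right side equals $\langle\Pi\rangle$, which is zero at all times. So $\rho(t)$ is not a product state for any $t>0$.

The four energies $\pm\Omega_\pm$ are distinct, so the coherences between sectors decay. Moreover $\mathbf r_\pm\to J\Omega_\pm^{-2}(-(a\pm b),0,J)$. The stationary marginals point along the $x$ axis, with components $-x_\pm$. This gives (12).

By concavity, $s(x_+)+s(x_-)\le2s(x)$, where $x=J(a+b)/(2\Omega_+^2)$, with equality at $a=b$. Also $s(J/\Omega_-)\ge0$, with equality only at $a=b$. This locates the maximum. There, with $u=J/\Omega_+$, we have $x\le u/2$ and $q(x)\le q(u)/4$. Hence

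$$I(\rho_\infty)=\tfrac12\ln2+\tfrac12q(u)-2q(x)\ge\tfrac12\ln2. \qquad∎$$

Theorem 5 proves a stationary version of the observation in [6] that equal Josephson energies are best. Theorems 4 and 5 also show that the finite-time loss of total correlation reported there does not occur in this model. The entropy formula of [6] treats the populations of $|ee\rangle$ and $|gg\rangle$ as eigenvalues, which is not valid once tunnelling has created coherences. Entanglement can die suddenly [5, 17] because the separable states have a nonempty interior, whereas the product states are defined by polynomial equations.

### Finite times

Let $T_{\max}(t)$ be the supremum of $T(\rho(t))$ over all Hamiltonians and all separable initial states. No bound is placed on $\|H\|$. Without decoherence, the absolute maximum $N\ln d$ could be reached arbitrarily fast.

Put $\theta=t/\gamma$, and let $w_*$ be the largest $w\in(0,1]$ such that

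$$w\,e^{w\sqrt\theta}\le\frac{e^{\theta/2}}{\ln d}. \tag{13}$$

**Theorem 6.** *For all $N\ge2$, $d\ge3$ and $t>0$,*

$$\ln\frac1{w_*}-2\le N\ln d-T_{\max}(t)\le\ln\frac1{w_*}+5N+4 .$$

*Proof of the lower bound.* Fix $H$ and $\rho_0$. Put $P=\operatorname{Tr}\rho(t)^2$, $F=\operatorname{Tr}\rho_0\rho(t)$ and

$$G(x)=\operatorname{Tr}\left[\rho_0e^{-iH\sqrt{\gamma t}\,x}\rho_0e^{iH\sqrt{\gamma t}\,x}\right]=\sum_{k,l}\|Q_k\rho_0Q_l\|_2^2\cos\left(\omega_{kl}\sqrt{\gamma t}\,x\right).$$

This function is even, and $0\le G\le1$. By (4),

$$\mathbb EG(\zeta)=\sum_{k,l}\|Q_k\rho_0Q_l\|_2^2\,e^{-\gamma t\omega_{kl}^2/2}\ge\sum_{k,l}\|Q_k\rho_0Q_l\|_2^2\,e^{-\gamma t\omega_{kl}^2}=P .$$

Shifting the Gaussian variable gives

$$F=\mathbb EG(\sqrt\theta+\zeta)=e^{-\theta/2}\,\mathbb E\left[G(\zeta)\cosh(\sqrt\theta\,\zeta)\right].$$

Let $w=P/2$. The event $|\zeta|\le w$ has probability at most $w$, so its complement contributes at least $w$ to $\mathbb EG(\zeta)$. Hence

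$$F\ge\tfrac12\,w\,e^{w\sqrt\theta-\theta/2}. \tag{14}$$

We have $S(\rho(t))\ge-\ln P$. Applying Lemma 1 and (6) to one marginal, we obtain

$$N\ln d-T\ge-\ln(2w)+\max\{0,\,F\ln d-\ln2\}.$$

If $w\le w_*$, the first term suffices. Otherwise $w_*<1$, so (13) is an equality at $w_*$. With $x=w/w_*>1$, (14) gives $F\ln d\ge x/2$. Therefore

$$N\ln d-T\ge\ln\frac1{w_*}+\frac x2-\ln x-2\ln2\ge\ln\frac1{w_*}+1-3\ln2>\ln\frac1{w_*}-2 .$$

*Proof of the upper bound.* We first bound the entropy of the state $\sigma$ evolved from $v=\sum_k\sqrt{p_k}\,|E_k\rangle$. Let $y$ be $\gamma t$ times the energy variance of $v$.

Up to a diagonal unitary, $\sigma$ is the Gram matrix of the vectors $\sqrt{p_k}\,|\alpha_k\rangle$, where $|\alpha_k\rangle$ is an oscillator coherent state of real amplitude $\sqrt{\gamma t}\,E_k$. So $\sigma$ has the entropy of $\sum_kp_k|\alpha_k\rangle\langle\alpha_k|$. The quadrature variances of this mixture are $\frac12+2y$ and $\frac12$. After a displacement and a squeezing, its mean occupation is $\bar n=(\sqrt{1+4y}-1)/2$. The thermal state maximizes entropy at given occupation, so

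$$S(\sigma)\le1+\ln(1+\bar n)\le1+\tfrac12\ln(1+2y). \tag{15}$$

Let $\mu$ be the momentum distribution of the wave function $\sqrt2\cos\pi x$ on $[-\frac12,\frac12]$. Its second moment is $\pi^2$. Its characteristic function is the overlap of the wave function with a translate, so it vanishes outside $(-1,1)$.

Draw $d$ independent samples from $\mu$, divide them by $w_*\sqrt{\gamma t}$, and use them as the eigenvalues of $H_0$. Let $v$ be the uniform superposition of the eigenvectors. Averaged over the samples, $y$ is at most $\pi^2/w_*^2$. By (4) and (13), the average of $F=\langle v|\sigma|v\rangle$ is at most

$$\frac1d+\Pr\left(|\sqrt\theta+\zeta|\le w_*\right)\le\frac1d+w_*e^{w_*\sqrt\theta-\theta/2}\le\frac1d+\frac1{\ln d}.$$

By Markov's inequality, some choice of samples has both $y$ and $F$ within three times these bounds. For this choice, (6) gives

$$\ln d-f_d(F)\le3\left(1+\frac{\ln d}d\right)+\ln\frac32<5,$$

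and (15) gives $S(\sigma)\le\ln(1/w_*)+4$. Lemma 2 completes the proof. ∎

To interpret the theorem, fix $N$, let $d$ be large and put $L=\ln\ln d$. Equation (13) always gives $w_*\le e^{\theta/2-L}$. Hence every Hamiltonian and every separable initial state obey

$$T(\rho(t))\le N\ln d-\ln\ln d+\frac t{2\gamma}+2 .$$

For $\theta\le2L-\ln L$ we also have $w_*\ge e^{\theta/2-L-\sqrt2}$, so in that range this bound is sharp up to a constant.

As $d\to\infty$, $w_*$ tends to zero uniformly for $t\le2\gamma L$, so the deficit from $N\ln d$ is unbounded up to that time. In contrast, $w_*=1$ as soon as $t\ge\gamma(1+\sqrt{1+2L})^2$, and the deficit is then bounded. The threshold time is therefore $2\gamma\ln\ln d+O(\gamma\sqrt{\ln\ln d})$.

This agrees with Theorem 2, because the Hamiltonian that is best at a late time is weak and has not yet dephased the state completely.

## 4 Conclusion

Under phase decoherence, the total correlation that can be retained from a separable state has the exact maximum (8). For two parties the maximum reduces to one transcendental equation when $d=2$, and to the finite formula (9) otherwise. Two coupled Cooper pair boxes are optimal among all two-qubit systems, for every degree of initial mixing. Starting from the charge mixture (2), their mutual entropy cannot die in a finite time, and it tends to zero only on the exceptional set (11). Decoherence also sets a minimum time for building nearly maximal correlation that no increase of the coupling can shorten.

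Three questions remain open. We have not found the exact maximum for unequal local dimensions. The finite-time maximum is known only up to an additive constant, which leaves the two-qubit case undetermined. Finally, the optimal Hamiltonians constructed here act on all $N$ parties at once, and we do not know how closely few-body interactions can approach them.
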